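\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Short pulses and the nonlocal parabolic Calder\'on problem]{Short pulses and the Calder\'on problem for nonlocal parabolic operators}
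\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Lin and Uhlmann showed that the exterior Cauchy data of $(\p_t-\nabla\cdot\sigma\nabla)^s$ determine the lateral Cauchy data of $\p_t-\nabla\cdot\sigma\nabla$. We give a short proof. When the exterior datum is a short pulse, the part of the solution inside the domain is negligible, and this reveals the heat semigroup in the exterior. One duality identity then yields the lateral Cauchy data. The argument needs no extension problem, no Runge approximation by nonlocal solutions, and no regularity of these solutions beyond the energy class.

\medskip
\noindent{\bf Keywords.} Calder\'on problem, nonlocal parabolic operators, Cauchy data, heat semigroup.

\noindent{\bf Mathematics Subject Classification (2020)}: 35R30, 35R11, 35K10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

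This note compares two inverse problems, one for a parabolic operator and one for its fractional power. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set with Lipschitz boundary $\Sigma$, and let $T>0$. We write $\Omega_e:=\R^n\setminus\overline\Omega$, and $A_T:=(-T,T)\times A$ for $A\subset\R^n$. Put
\[
\cL:=-\nabla\cdot(\sigma\nabla),\qquad \cH:=\p_t+\cL,
\]
where $\sigma=\sigma(x)$ is a real symmetric matrix such that, for some $c_0\in(0,1)$,
\begin{equation}\label{ell}
c_0|\xi|^2\le\sigma(x)\xi\cdot\xi\le c_0^{-1}|\xi|^2\quad(x,\xi\in\R^n),\qquad \sigma=\mathbf I_n\ \text{ in }\Omega_e .
\end{equation}
In the local problem one observes the solutions of
\begin{equation}\label{local}
\begin{cases}
\cH v=0&\text{in }\Omega_T,\\
v(-T,\cdot)=0&\text{in }\Omega
\end{cases}
\end{equation}
on the lateral boundary. Their Cauchy data form the set
\[
\cC_{\Sigma_T}:=\big\{(v|_{\Sigma_T},\,\sigma\p_\nu v|_{\Sigma_T}):\ v\in L^2(-T,T;H^1(\Omega))\text{ solves \eqref{local}}\big\}.
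\]
In the nonlocal problem one fixes $s\in(0,1)$, solves
\begin{equation}\label{nonlocal}
\begin{cases}
\cH^su=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\le-T,
\end{cases}
\end{equation}
and measures on a nonempty open set $W\subset\Omega_e$. This gives the exterior Cauchy data
\[
\cC_{W_T}:=\big\{(f,\,\cH^su|_{W_T}):\ f\in C_c^\infty((\Omega_e)_T),\ u\text{ solves \eqref{nonlocal}}\big\}.
\]
Both sets are defined precisely in Section \ref{sec:prelim}. The question is whether $\cC_{W_T}$ determines $\cC_{\Sigma_T}$.

\medskip
\noindent$\bullet$ \textbf{Literature review.} The study of the fractional Calder\'on problem began with \cite{GSU}. Lower order terms of nonlocal parabolic equations were recovered in \cite{LLR,BS}. For leading coefficients, Ghosh and Uhlmann \cite{GU} reduced the nonlocal elliptic problem to the local one.

Lin, Lin and Uhlmann \cite{LLU22} answered the question above in the affirmative. They combine a moment argument with a Carleman estimate for $\p_t+\p_\tau-\Delta$. They then turn nonlocal solutions into local ones and estimate the regularity of the new functions. Finally they prove that these functions are dense among all local solutions, using the unique continuation theorem of \cite{BS}. The same authors gave a second proof in \cite{LLU23}, for $C^2$ coefficients and connected $\Omega_e$, in the spirit of \cite{CGRU}. It uses the Caffarelli--Silvestre extension, regularity estimates for an average of the extension, boundary unique continuation, and again a density theorem. These are the two earlier proofs known to us.

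Another line of work recovers the heat kernel. On closed manifolds this was done from source-to-solution data in \cite{FGKU}, and in \cite{Lin} for nonlocal parabolic equations; see \cite{FKU} for a recent result with an unknown potential. For exterior Dirichlet data in the elliptic case it was done in \cite{FGKRSU}, with the help of Vishik--Eskin estimates at $\p\Omega$. We also pass through the heat semigroup, and the time variable lets us reach it without any boundary analysis.

\medskip
Our setting is that of \cite{LLU22}.

\begin{itemize}
\item[\textbf{(S)}] Let $\Omega$, $T$, $s$ and $W$ be as above. For $j=1,2$, let $\sigma_j$ satisfy \eqref{ell} and be Lipschitz continuous on $\overline\Omega$. The operators and data belonging to $\sigma_j$ are denoted by $\cL_j$, $\cH_j$, $\cC^{(j)}_{W_T}$ and $\cC^{(j)}_{\Sigma_T}$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{LLU22}}]\label{T1}
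Assume \textup{\textbf{(S)}}. If $\cC^{(1)}_{W_T}=\cC^{(2)}_{W_T}$, then $\cC^{(1)}_{\Sigma_T}=\cC^{(2)}_{\Sigma_T}$.
\end{thm}

The moment argument shows that solutions $u_1,u_2$ with the same exterior Cauchy data have the same heat evolution in $W$. The difficulty is that $u_1$ and $u_2$ are unknown in $\Omega$. We remove it by taking $f(t,x)=\eta(t)h(x)$. The energy inequality gives
\[
\norm{u_j-f}_{L^2}\le C_h\norm{\eta}_{L^1},\qquad\text{whereas}\qquad\norm{f}_{L^2}=\norm{h}_{L^2}\norm{\eta}_{L^2}.
\]
As the support of $\eta$ shrinks, the unknown part $u_j-f$ becomes negligible, and we are left with $e^{-\tau\cL_1}h=e^{-\tau\cL_2}h$ in $W$. From then on the problem is local. An arbitrary solution of \eqref{local} can be treated directly, so no approximation of it is needed.

The moment argument (Lemma \ref{L:moment}) is not ours. It comes from \cite{GU,FGKU}, and its parabolic form from \cite{LLU22}; we include a full proof. Data concentrated in \emph{space}, whose solutions have a small interior part, were used in \cite{CRZ,LRZ} to find coefficients in the exterior. The local arguments of Section \ref{sec:local} are of a standard kind. What we believe to be new is the recovery of the heat semigroup by concentration in \emph{time}, and the resulting proof of Theorem \ref{T1}.

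No result of \cite{LLU22,LLU23} is used. If $\Omega_e$ is connected, the only property needed to continue information in space is the analyticity of solutions of the heat equation. Since \textbf{(S)} does not require $\Omega_e$ to be connected, we also treat the general case, for which we quote the classical unique continuation theorem for elliptic equations.

Section \ref{sec:prelim} sets up the two forward problems. Section \ref{sec:pulse} contains the moment and pulse arguments, and Section \ref{sec:local} proves Theorem \ref{T1}. Section \ref{sec:rmk} records what else the proof gives.

\section{Preliminaries}\label{sec:prelim}

Functions are real valued. We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the $L^2$ inner product and norm on $\R^n$ or $\R^{n+1}$. Functions given on an open subset are extended by zero unless stated otherwise.

\subsection{The local problem}
Let
\[
\cT:=\{\varphi\in C^1([-T,T];H^1(\R^n)):\varphi(T)=0\},\qquad
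\cT_0:=\{\varphi\in\cT:\varphi=0\text{ in }(\Omega_e)_T\}.
\]
Since $\Sigma$ is Lipschitz, the elements of $\cT_0$ are those of $\cT$ that take values in $H^1_0(\Omega)$. For an open set $D\subset\R^n$ put
\[
\mathbf a^D(v,\varphi):=\int_{D_T}\big(-v\,\p_t\varphi+\sigma\nabla v\cdot\nabla\varphi\big)\,dx\,dt,\qquad \mathbf a:=\mathbf a^{\R^n}.
\]
As usual, $v\in L^2(-T,T;H^1(\Omega))$ solves \eqref{local} if $\mathbf a^\Omega(v,\varphi)=0$ for all $\varphi\in\cT_0$. This includes the initial condition. For such $v$ and $\varphi\in\cT$, the number $\mathbf a^\Omega(v,\varphi)$ depends only on $\varphi|_{\Sigma_T}$, and this functional is the conormal derivative $\sigma\p_\nu v|_{\Sigma_T}$.

We quote three classical facts. The third is needed for Theorem \ref{T1} only when $\Omega_e$ is disconnected.
\begin{itemize}
\item[(F1)] For $F\in L^2(-T,T;H^{-1}(\R^n))$ there is $w\in L^2(-T,T;H^1(\R^n))$ with $\cH w=F$ and $w(-T)=0$, that is, $\mathbf a(w,\varphi)=\ip{F}{\varphi}$ for all $\varphi\in\cT$ \cite[Chapter 3]{LM}.
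\item[(F2)] A distributional solution of $\p_\tau w=\Delta w$ in an open set is smooth, and is real analytic in $x$ for each fixed $\tau$ (see \cite[Section 2.3.3]{Evans}).
\item[(F3)] Let $A$ be a symmetric, positive definite, Lipschitz matrix on a connected open subset of $\R^N$, $N\ge3$. An $H^1_{\rm loc}$ solution of $\nabla\cdot(A\nabla V)=0$ that vanishes on a nonempty open subset vanishes identically \cite{GL}.
\end{itemize}

\subsection{The nonlocal parabolic operator}
We regard $\cL$ as the nonnegative self-adjoint operator on $L^2(\R^n)$ with form domain $H^1(\R^n)$. Its semigroup satisfies the Davies--Gaffney estimate \cite{Davies}:
\begin{equation}\label{DG}
\norm{e^{-\tau\cL}g}_{L^2(A)}\le e^{-c_0d^2/(4\tau)}\norm{g},\qquad d=\dist(A,\supp g).
\end{equation}
Indeed, let $w=e^{-\tau\cL}g$ and $\varrho=\min\{\dist(\cdot,\supp g),d\}$. Completing the square gives $\frac{d}{d\tau}\norm{e^{\mu\varrho}w}^2\le2c_0^{-1}\mu^2\norm{e^{\mu\varrho}w}^2$ for constant $\mu\geq0$. Hence $\norm{w}_{L^2(A)}\le e^{-\mu d+\mu^2\tau/c_0}\norm g$, and we choose $\mu=c_0d/(2\tau)$.

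The Fourier transform in $t$ and the spectral theorem for $\cL$ turn $\cH$ into multiplication by $z=\lambda+\mathbf i\rho$, with $\lambda\ge0$ and $\rho\in\R$. The operator $\cH^s$ is multiplication by $z^s$. The multiplier $e^{-\tau z}$ gives the contraction semigroup
\[
(\cP_\tau u)(t):=e^{-\tau\cL}\big(u(t-\tau)\big),\qquad u\in L^2(\R^{n+1}).
\]
The energy space $\mathbb H^s$ is the domain of $|\cH|^{s/2}$ with the graph norm. It contains $C_c^\infty((\Omega_e)_T)$. Let $c_s:=s/\Gamma(1-s)$. For $\re z\ge0$ we have $z^s=c_s\int_0^\infty(1-e^{-\tau z})\tau^{-1-s}\,d\tau$, and the integral of the absolute value is at most $C|z|^s$. Therefore $\cH^s$ defines on $\mathbb H^s$ the bounded bilinear form
\begin{equation}\label{form}
\bB(u,w):=\ip{\cH^su}{w}=c_s\int_0^\infty\ip{u-\cP_\tau u}{w}\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}

\subsection{The initial exterior value problem}
Let $\mathbb H^s_{\overline{\Omega_T}}$ be the space of $r\in\mathbb H^s$ supported in $\overline{\Omega_T}$. For such $r$ the quantity $\ip{r-\cP_\tau r}{r}$ is nonnegative. It equals $\norm r^2$ for $\tau>2T$, because $r$ and $\cP_\tau r$ then have disjoint supports in time. Thus
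\begin{equation}\label{coercive}
\bB(r,r)\ge\frac{(2T)^{-s}}{\Gamma(1-s)}\norm{r}^2 .
\end{equation}
Also $\re z^s\ge\cos(s\pi/2)|z|^s$, so $\bB$ is coercive on $\mathbb H^s_{\overline{\Omega_T}}$. By the Lax--Milgram theorem, each $f\in C_c^\infty((\Omega_e)_T)$ determines a unique $u$ with
\begin{equation}\label{weak}
u-f\in\mathbb H^s_{\overline{\Omega_T}},\qquad \bB(u,w)=0\quad\text{for all }w\in\mathbb H^s_{\overline{\Omega_T}}.
\end{equation}
This is the solution of \eqref{nonlocal}. As in \cite{LLR,BS,LLU22} it is cut off after time $T$, which by \eqref{form} has no effect on $\cH^su$ for $t<T$. The measurement $\cH^su|_{W_T}$ is the distribution $\psi\mapsto\bB(u,\psi)$, $\psi\in C_c^\infty(W_T)$.

\section{The evolution semigroup and short pulses}\label{sec:pulse}

From now on $\cP^j_\tau$, $\bB_j$ and $\mathbf a_j$ refer to $\sigma_j$, and
\[
E(\tau):=e^{-\tau\cL_1}-e^{-\tau\cL_2}.
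\]

\subsection{The moment argument}

\begin{lem}\label{L:moment}
Let $\cO\subset\Omega_e$ be a ball, and let $K\subset\R^n$ be compact with $\dist(K,\cO)>0$. Suppose that $u_1,u_2\in\mathbb H^s$ are supported in $\R\times K$ and that $\cH_1^su_1=\cH_2^su_2$ in $\cO_T$. Then $\cP^1_\tau u_1=\cP^2_\tau u_2$ in $\cO_T$ for every $\tau>0$.
\end{lem}

\begin{proof}
The function $\bU(\tau):=(\cP^1_\tau u_1-\cP^2_\tau u_2)|_{\cO_T}$ is continuous with values in $L^2(\cO_T)$. By \eqref{DG}, $\norm{\bU(\tau)}\le Ce^{-c/\tau}$ for some $c>0$. Hence the moments
\[
M_m:=\int_0^\infty\bU(\tau)\,\frac{d\tau}{\tau^{1+s+m}},\qquad m=0,1,2,\dots,
\]
converge in $L^2(\cO_T)$. Since $u_1=u_2=0$ in $\cO_T$, the hypothesis and \eqref{form} say that $M_0=0$.

Let $\psi\in C_c^\infty(\cO_T)$. We have $\ip{\cP^j_\tau u_j}{\psi}=\int_\R\ip{u_j(t)}{e^{-\tau\cL_j}\psi(t+\tau)}\,dt$ and $\cL_j\psi=-\Delta\psi$. It follows that $\frac d{d\tau}\ip{\bU(\tau)}{\psi}=\ip{\bU(\tau)}{(\p_t+\Delta)\psi}$. An integration by parts in $\tau$, whose boundary terms vanish by the bound on $\bU$, gives
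\[
\ip{M_m}{(\p_t+\Delta)\psi}=(1+s+m)\ip{M_{m+1}}{\psi}.
\]
By induction, $M_m=0$ for all $m$. The function
\[
G(\zeta):=\int_0^\infty e^{\zeta/\tau}\,\bU(\tau)\,\frac{d\tau}{\tau^{1+s}}=\int_0^\infty e^{\zeta\alpha}\,\bU(1/\alpha)\,\alpha^{s-1}\,d\alpha
\]
is holomorphic for $\re\zeta<c$, and $G^{(m)}(0)=M_m=0$. So $G\equiv0$. On the imaginary axis $G$ is the Fourier transform of an integrable function, and we conclude that $\bU\equiv0$.
\end{proof}

\subsection{Short pulses}

\begin{lem}\label{L:pulse}
For each $h\in C_c^\infty(\Omega_e)$ there is a constant $C_h$ such that, for all $\eta\in C_c^\infty(-T,T)$, the solution $u$ of \eqref{nonlocal} with $f=\eta(t)h(x)$ satisfies
\[
\norm{u-f}\le C_h\norm{\eta}_{L^1(\R)}.
\]
\end{lem}

\begin{proof}
Put $r:=u-f$ and $\kappa(\tau):=\tau^{-1-s}\norm{e^{-\tau\cL}h}_{L^2(\Omega)}$. By \eqref{DG}, $\kappa\in L^2(0,\infty)$. Using \eqref{weak}, then \eqref{form} with $\ip fr=0$, and then Young's convolution inequality, we get
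\begin{align*}
\bB(r,r)=-\bB(f,r)&=c_s\int_0^\infty\ip{\cP_\tau f}{r}\,\frac{d\tau}{\tau^{1+s}}\\
&\le c_s\int_\R\int_0^\infty|\eta(t-\tau)|\,\kappa(\tau)\,\norm{r(t)}\,d\tau\,dt
\le c_s\norm{\eta}_{L^1}\norm{\kappa}_{L^2}\norm{r}.
\end{align*}
Now apply \eqref{coercive}.
\end{proof}

The two lemmas combine to give the main step of the proof.

\begin{prop}\label{P:W}
If $\cC^{(1)}_{W_T}=\cC^{(2)}_{W_T}$, then $E(\tau)h=0$ in $W\setminus\supp h$ for all $h\in C_c^\infty(\Omega_e)$ and $0<\tau<2T$.
\end{prop}

\begin{proof}
Fix $h$, $\tau$, and a ball $\cO$ with closure in $W\setminus\supp h$. For $\eta\in C_c^\infty(-T,T-\tau)$, let $u_j=f+r_j$ be the solutions with exterior datum $f=\eta(t)h(x)$. Lemma \ref{L:moment}, applied with $K=\overline\Omega\cup\supp h$, gives
\[
\eta(t-\tau)\,E(\tau)h=\cP^2_\tau r_2-\cP^1_\tau r_1\quad\text{in }\cO_T.
\]
The function $\eta(\cdot-\tau)$ is supported in $(-T,T)$. Taking $L^2(\cO_T)$ norms and using Lemma \ref{L:pulse}, we find
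\[
\norm{\eta}_{L^2}\,\norm{E(\tau)h}_{L^2(\cO)}\le\norm{r_1}+\norm{r_2}\le C\norm{\eta}_{L^1},
\]
with $C$ independent of $\eta$. If $\eta\ne0$ is supported in an interval of length $\varepsilon$, then $\norm\eta_{L^1}\le\sqrt\varepsilon\,\norm\eta_{L^2}$. Hence $\norm{E(\tau)h}_{L^2(\cO)}\le C\sqrt\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\section{From the nonlocal to the local}\label{sec:local}

The fractional operator does not appear again.

\subsection{The heat semigroup in the exterior}

\begin{prop}\label{P:ext}
If $\cC^{(1)}_{W_T}=\cC^{(2)}_{W_T}$, then $E(\tau)h=0$ in $\Omega_e$ for all $h\in C_c^\infty(\Omega_e)$ and $0<\tau<2T$.
\end{prop}

\begin{proof}
Fix a ball $\cO\subset W$, and let $D$ be the component of $\Omega_e$ that contains it. The function $E(\tau)h$ solves the heat equation in $(0,\infty)\times\Omega_e$, so it is analytic in $x\in\Omega_e$ by (F2). If $\cO\not\subset\supp h$, Proposition \ref{P:W} therefore gives $E(\tau)h=0$ in $D$. By a cutoff, every $h\in C_c^\infty(\Omega_e)$ is a sum of two functions with this support property. \emph{This completes the proof when $\Omega_e$ is connected.}

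For the general case we use an isometry argument of the type familiar from the boundary control method \cite{KKL}. By density, and since $E(\tau)$ is analytic in $\tau>0$, we have
\begin{equation}\label{DtoExt}
\ip{E(\tau)h}{g}=0\qquad\text{for }h\in L^2(\Omega_e),\ g\in L^2(D),\ \tau\ge0.
\end{equation}
Consider pairs of finite sums $b_j=\sum_ie^{-\tau_i\cL_j}g_i$, $j=1,2$, with the same $\tau_i>0$ and $g_i\in L^2(D)$. Self-adjointness, the semigroup law and \eqref{DtoExt} give
\begin{equation}\label{isom}
\norm{b_1}=\norm{b_2},\qquad \ip{e^{-\tau\cL_1}h}{b_1}=\ip{e^{-\tau\cL_2}h}{b_2}\quad(h\in L^2(\Omega_e),\ \tau\ge0).
\end{equation}
The case $\tau=0$ shows that $\norm{b_1-k}=\norm{b_2-k}$ for every $k\in L^2(\Omega_e)$. We show below that the sums $b_1$ are dense in $L^2(\R^n)$. Given $k\in L^2(\Omega_e)$, we can then let $b_1\to k$. This forces $b_2\to k$, and \eqref{isom} yields $\ip{E(\tau)h}{k}=0$, as required.

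To prove the density, let $g\in L^2(\R^n)$ be orthogonal to every $b_1$. Then $e^{-\tau\cL_1}g=0$ in $D$ for all $\tau>0$. Hence
\begin{equation}\label{subord}
V(\cdot,y):=e^{-y\sqrt{\cL_1}}g=\frac{y}{2\sqrt\pi}\int_0^\infty e^{-y^2/(4\tau)}\,e^{-\tau\cL_1}g\,\frac{d\tau}{\tau^{3/2}}
\end{equation}
vanishes in $D\times(0,\infty)$. It is an $H^1_{\rm loc}$ solution of $\nabla\cdot(\sigma_1\nabla V)+\p_y^2V=0$ in $\R^n\times(0,\infty)$, so $V\equiv0$ by (F3). (A jump of $\sigma_1$ across $\Sigma$ does no harm. Once $V$ vanishes on one side of a small piece of $\Sigma$, we may replace $\sigma_1$ on that side by a Lipschitz extension of its values on the other side, and $V$ remains a solution.) Letting $y\to0$ gives $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $v_1$ be any solution of \eqref{local} for $\sigma_1$, and choose an extension $V_1\in L^2(-T,T;H^1(\R^n))$ of it. By (F1), let $w$ solve $\cH_2w=\nabla\cdot((\sigma_2-\sigma_1)\nabla V_1)$ with $w(-T)=0$. Then $V_2:=V_1+w$ satisfies
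\begin{equation}\label{same}
\mathbf a_2(V_2,\varphi)=\mathbf a_1(V_1,\varphi)\qquad\text{for all }\varphi\in\cT.
\end{equation}

We claim that $V_1=V_2$ in $(\Omega_e)_T$. Given $\psi\in C_c^\infty((\Omega_e)_T)$, set
\[
\varphi_j(t):=\int_0^{2T}e^{-\tau\cL_j}\psi(t+\tau)\,d\tau,\qquad -T\le t\le T.
\]
This function is smooth in $t$ with values in the domain of $\cL_j$. It satisfies $\varphi_j(T)=0$ and $(-\p_t+\cL_j)\varphi_j=\psi$. Thus $\varphi_j\in\cT$ and $\mathbf a_j(V_j,\varphi_j)=\ip{V_j}{\psi}$. By Proposition \ref{P:ext}, $\varphi_1-\varphi_2\in\cT_0$. Since $v_1$ is a solution, it follows that $\mathbf a_1(V_1,\varphi_1-\varphi_2)=0$. Together with \eqref{same} this gives
\[
\ip{V_2}{\psi}=\mathbf a_2(V_2,\varphi_2)=\mathbf a_1(V_1,\varphi_2)=\mathbf a_1(V_1,\varphi_1)=\ip{V_1}{\psi},
\]
which proves the claim.

Put $v_2:=V_2|_{\Omega_T}$. By the claim, $v_1$ and $v_2$ have the same trace on $\Sigma_T$. Moreover, the integrals over $(\Omega_e)_T$ on the two sides of \eqref{same} cancel, so that
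\[
\mathbf a_2^\Omega(v_2,\varphi)=\mathbf a_1^\Omega(v_1,\varphi)\qquad\text{for all }\varphi\in\cT.
\]
For $\varphi\in\cT_0$ this says that $v_2$ solves \eqref{local} for $\sigma_2$. For general $\varphi$ it says that $\sigma_2\p_\nu v_2=\sigma_1\p_\nu v_1$ on $\Sigma_T$. Hence $\cC^{(1)}_{\Sigma_T}\subset\cC^{(2)}_{\Sigma_T}$, and the reverse inclusion follows by exchanging the indices.
\end{proof}

\section{Further remarks}\label{sec:rmk}

In this section $\Omega_e$ is connected.

\begin{rmk}[Rough coefficients]
The Lipschitz continuity of $\sigma_j$ entered only through (F3). So Theorem \ref{T1} holds for all measurable $\sigma_j$ satisfying \eqref{ell}.
\end{rmk}

\begin{rmk}[Localized data]\label{R:partial}
It is enough to use data $f\in C_c^\infty(W'_T)$, where $W'\subset\Omega_e$ is any nonempty open set. Indeed, the proof of Proposition \ref{P:W} and the first paragraph of the proof of Proposition \ref{P:ext} then give $E(\tau)h=0$ in $\Omega_e$ for $h\in C_c^\infty(W')$. Since $E(\tau)$ is self-adjoint, $E(\tau)k=0$ in $W'$ for every $k\in C_c^\infty(\Omega_e)$. By (F2), $E(\tau)k=0$ in $\Omega_e$.
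\end{rmk}

\begin{rmk}[Variable exterior coefficient]
In \cite{LLU23} the data are supported in $W_T$, and the coefficients agree in $\Omega_e$ without being equal to $\mathbf I_n$ there. Our argument covers this setting too, for uniformly elliptic coefficients that are Lipschitz on $\R^n$. In Lemma \ref{L:moment} one replaces $\Delta$ by $\nabla\cdot\sigma_1\nabla$. Fact (F2) was used only to show that if $E(\tau)h$ vanishes on a nonempty open subset of $\Omega_e$ for $0<\tau<2T$, then it vanishes in $\Omega_e$. To see this now, extend the vanishing to all $\tau>0$ by analyticity, and apply \eqref{subord} and (F3) to $e^{-y\sqrt{\cL_1}}h-e^{-y\sqrt{\cL_2}}h$ in $\Omega_e\times(0,\infty)$. The integral in \eqref{subord} is a Laplace transform in $1/\tau$, so the vanishing of this difference implies that of $E(\tau)h$. With Remark \ref{R:partial}, this gives the equality of the lateral Cauchy data in \cite[Theorem 1.1]{LLU23}.
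\end{rmk}

\begin{thebibliography}{FGK+25}

\bibitem[BS22]{BS} A. Banerjee and S. Senapati, \emph{The Calder\'on problem for space-time fractional parabolic operators with variable coefficients}, arXiv:2205.12509.

\bibitem[CGRU23]{CGRU} G. Covi, T. Ghosh, A. R\"uland and G. Uhlmann, \emph{A reduction of the fractional Calder\'on problem to the local Calder\'on problem by means of the Caffarelli--Silvestre extension}, arXiv preprint, 2023.

\bibitem[CRZ22]{CRZ} G. Covi, J. Railo and P. Zimmermann, \emph{The global inverse fractional conductivity problem}, arXiv preprint, 2022.

\bibitem[Dav92]{Davies} E. B. Davies, \emph{Heat kernel bounds, conservation of probability and the Feller property}, J. Anal. Math. \textbf{58} (1992), 99--119.

\bibitem[Eva10]{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem[FGK+25]{FGKRSU} A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand and G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem with external data}, arXiv:2502.00710.

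\bibitem[FGKU25]{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, J. Differential Geom. \textbf{131} (2025), 401--414.

\bibitem[FKU26]{FKU} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.

\bibitem[GL86]{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35} (1986), 245--268.

\bibitem[GSU20]{GSU} T. Ghosh, M. Salo and G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem[GU21]{GU} T. Ghosh and G. Uhlmann, \emph{The Calder\'on problem for nonlocal operators}, arXiv preprint, 2021.

\bibitem[KKL01]{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

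\bibitem[Lin24]{Lin} Y.-H. Lin, \emph{The fractional anisotropic Calder\'on problem for a nonlocal parabolic equation on closed Riemannian manifolds}, arXiv:2410.17750.

\bibitem[LLR20]{LLR} R.-Y. Lai, Y.-H. Lin and A. R\"uland, \emph{The Calder\'on problem for a space-time fractional parabolic equation}, SIAM J. Math. Anal. \textbf{52} (2020), 2655--2688.

\bibitem[LLU22]{LLU22} C.-L. Lin, Y.-H. Lin and G. Uhlmann, \emph{The Calder\'on problem for nonlocal parabolic operators}, arXiv:2209.11157.

\bibitem[LLU23]{LLU23} C.-L. Lin, Y.-H. Lin and G. Uhlmann, \emph{A nonlocal-to-local transfer principle for parabolic Calder\'on problems}, arXiv:2308.09654. Earlier title: \emph{The Calder\'on problem for nonlocal parabolic operators: a new reduction from the nonlocal to the local}.

\bibitem[LM72]{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

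\bibitem[LRZ25]{LRZ} Y.-H. Lin, J. Railo and P. Zimmermann, \emph{The Calder\'on problem for a nonlocal diffusion equation with time-dependent coefficients}, Rev. Mat. Iberoam. \textbf{41} (2025), 1129--1172.

\end{thebibliography}

\end{document}
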